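\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\kxs}{\mathrm{K4\times S5}}
\newcommand{\sxs}{\mathrm{S4\times S5}}
\newcommand{\ssl}{\mathrm{SSL}}
\newcommand{\ESPACE}{\mathrm{ESPACE}}
\newcommand{\EXPSPACE}{\mathrm{EXPSPACE}}
\newcommand{\ATIME}{\mathrm{ATIME}}
\newcommand{\DSPACE}{\mathrm{DSPACE}}
\newcommand{\NSPACE}{\mathrm{NSPACE}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\subf}{\mathrm{sf}}
\newcommand{\kin}{\mathrm{in}}
\newcommand{\kout}{\mathrm{out}}
\newcommand{\Next}{\mathrm{Next}}
\newcommand{\dto}{\stackrel{\Diamond}{\to}}
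\newcommand{\lto}{\stackrel{L}{\to}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bx}{[\mathsf{n}]}
\newcommand{\dx}{\langle\mathsf{n}\rangle}

\title{Tight Complexity Bounds for the Logics $\kxs$ and $\sxs$ and the Logic of Subset Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hertling and Krommes showed that satisfiability can be decided in space $O(n2^{3n})$ for $\kxs$ and in space $O(n2^{2n})$ for $\sxs$ and the subset space logic $\ssl$. We lower these bounds to $O(n^22^n)$ and $O(n^22^{0.53n})$. More precisely, alternating time $\poly(n)2^d$ suffices, where $d$ counts the $\Box$-subformulas and, for $\ssl$, also the variables. We prove that this exponent is optimal. We also show that both product logics are $\ESPACE$-complete under reductions of linear length, so that their space complexity is $2^{\Theta(n)}$. The same holds for $\ssl$ if a variable counts as one symbol.
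\end{abstract}

\noindent{\bf Keywords:} bimodal product logics, subset space logic, satisfiability problem, alternation, space complexity, $\ESPACE$-completeness

\section{Introduction}

Completeness for a complexity class leaves open how much time or space a problem really needs. For example, Ladner~\cite{Ladner} proved that $\mathrm{S4}$ is $\mathrm{PSPACE}$-complete, and the space bound was only much later brought down to $O(n\log n)$~\cite{Nguyen}. We study this finer question for the product logics $\kxs$ and $\sxs$ and for the logic $\ssl$ of subset spaces. Let $n$ be the length of the input formula. Let $d$ be the number of its distinct subformulas of the form $\Box\chi$, increased in the case of $\ssl$ by the number of its variables.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item For each of $\kxs$, $\sxs$, and $\ssl$, satisfiability is decidable in deterministic space $O(n^22^d)$ and in alternating time $\poly(n)2^d$. For no $\varepsilon>0$ is it decidable in alternating time $\poly(n)2^{(1-\varepsilon)d}$.
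\item The satisfiability problems of $\kxs$ and $\sxs$ are $\ESPACE$-complete under polynomial-time reductions whose output has linear length. The same is true for $\ssl$ if every variable counts as one symbol.
\end{enumerate}
\end{theorem}

All these statements are unconditional. By the second part, the space complexity of the two product logics is $2^{\Theta(n)}$.

We review the earlier work. Marx~\cite{Marx} asked for the complexity of $\sxs$, and the question was extended to $\kxs$ in~\cite[Problem 6.67]{GKWZ}. For a long time the best upper bound for all three logics was $\mathrm{N2EXPTIME}$~\cite{DMP,GKWZ}. Hertling and Krommes proved membership in $\ESPACE$~\cite{HK1} and $\EXPSPACE$-hardness~\cite{HK2}; see also~\cite{HK3}. Their algorithms use space $O(n(n+|\cT|)^3)$, where $\cT$ is the set of tableau-sets of the input. This gives $O(n2^{3n})$ for $\kxs$ and $O(n2^{2n})$ for the other two logics. We know of no later improvement. Our space bound is at most $O(n^2|\cT|)$. The reductions in~\cite{HK2} are not linear: already the formula for an $m$-bit counter has order $m^2$ symbols. They therefore do not exclude algorithms working in space $2^{o(n)}$. Our linear reductions for the products also use a bounded number of variables. For products with a factor such as $\mathrm{K}$ or $\mathrm{T}$, finite-variable fragments were treated by Rybakov and Shkatov~\cite{RS}. The use of alternating time for an exact classification of a logic goes back to Berman~\cite{Berman}.

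Section~\ref{sec:def} defines the satisfiability problems, and Section~\ref{sec:overview} states the precise results. The upper bounds are proved in Sections~\ref{sec:profiles}--\ref{sec:resources} and the lower bounds in Sections~\ref{sec:memory}--\ref{sec:consequences}. The last section also says what remains open.

We close with the notions from complexity theory that we need. The classes $\ATIME(t)$, $\DSPACE(t)$, and $\NSPACE(t)$ refer to multi-tape machines with resource bound $O(t)$, and $\ESPACE=\bigcup_c\DSPACE(2^{cn})$. We view an alternating computation as a game in which Eloise makes the existential and Abelard the universal choices. We use the following facts.
\begin{itemize}
\item $\NSPACE(s)\subseteq\ATIME(s^2)$ for $s(n)\geq n$, and one-tape alternating machines simulate multi-tape ones with polynomial overhead~\cite{CKS}.
\item For $0<c<c'$ we have $\ATIME(2^{cn})\subsetneq\ATIME(2^{c'n})$ and $\DSPACE(2^{cn})\subsetneq\DSPACE(2^{c'n})$. These are the hierarchy theorems; see~\cite{PPR} for alternating time.
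\item A Boolean circuit can be described by a Boolean formula with one extra variable and $O(1)$ symbols per gate, where variables count as single symbols.
\end{itemize}

\section{The Satisfiability Problems of $\kxs$, $\sxs$, and $\ssl$}\label{sec:def}

\subsection{Formulas}

Formulas are built from variables with $\neg$, $(\cdot\wedge\cdot)$, $\Box$, and $K$. As in~\cite{HK1}, a variable is the letter $x$ followed by a binary numeral. The connectives $\vee,\to,\leftrightarrow$ and the operators $\Diamond=\neg\Box\neg$ and $L=\neg K\neg$ are abbreviations. Only $\leftrightarrow$ duplicates its arguments, and we nest it only to a bounded depth.

The \emph{length} of $\varphi$ is its length as a string. The \emph{simplified length} $\ell(\varphi)$ counts each occurrence of a variable as one symbol. We write $\subf(\varphi)$ for the set of subformulas and $\cB$ for the set of those of the form $\Box\chi$. For $X\in\{\kxs,\sxs\}$ let $d_X(\varphi)=|\cB|$. Let $d_{\ssl}(\varphi)$ be $|\cB|$ plus the number of variables of $\varphi$.

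\subsection{Models}

\begin{definition}[Models]
A \emph{weak model} consists of a nonempty set of points, a valuation, a transitive relation $\dto$ interpreting $\Box$, and an equivalence relation $\lto$ interpreting $K$, subject to \emph{left commutativity}:
\[ w\dto u\lto u' \quad\Longrightarrow\quad w\lto w'\dto u' \text{ for some } w'. \]
It is \emph{persistent} if $w\dto u$ implies that $w$ and $u$ satisfy the same variables.
\begin{enumerate}
\item A \emph{$\kxs$-model} is a weak model with \emph{right commutativity}: if $w\lto w'\dto u'$, then $w\dto u\lto u'$ for some $u$.
\item An \emph{$\sxs$-model} is a $\kxs$-model in which $\dto$ is reflexive.
\item An \emph{$\ssl$-model} is a persistent weak model in which $\dto$ is reflexive.
\end{enumerate}
A formula is \emph{$X$-satisfiable} if it is true at some point of an $X$-model.
\end{definition}

This agrees with satisfiability in product models and in subset spaces, respectively~\cite{GS,DMP}.

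The $\lto$-classes are called \emph{clouds}. A cloud $C'$ lies \emph{above} a cloud $C$ if some point of $C$ has a $\dto$-successor in $C'$. By left commutativity, every point of $C'$ then has a $\dto$-predecessor in $C$. Hence ``above'' is transitive, and if $K\Box\chi$ holds in $C$, then $\chi$ holds at all points of all clouds above $C$.

\begin{definition}[Thread Models]
Let $(T,\leq)$ be a partial order of \emph{nodes} and $\Theta$ a set of \emph{threads}, each of which is \emph{alive} on a downward closed set of nodes. The points of a \emph{thread model} are the pairs $(v,\theta)$ with $\theta$ alive at $v$. We put $(v,\theta)\dto(v',\theta')$ if $v\leq v'$ and $\theta=\theta'$, and $(v,\theta)\lto(v',\theta')$ if $v=v'$.
\end{definition}

A thread model is an $\ssl$-model if the valuation depends only on the thread. It is an $\sxs$-model, and so a $\kxs$-model, if all threads are alive everywhere.

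\section{The Precise Results and an Overview of the Proofs}\label{sec:overview}

Throughout this section $X\in\{\kxs,\sxs,\ssl\}$. For an input formula $\varphi$ of length $n$ put $d=d_X(\varphi)$ and $N=\min(2^d,|\cT|)$, where $\cT$ is the set of tableau-sets from Definition~\ref{def:tableau}.

\begin{theorem}\label{thm:upper}
$X$-satisfiability is decidable in alternating time $\poly(n)N$ and in deterministic space $O(n^2N)$. In particular, space $O(n^22^n)$ suffices for $\kxs$, and space $O(n^23^{n/3})\subseteq O(n^22^{0.53n})$ suffices for $\sxs$ and $\ssl$.
\end{theorem}

\begin{theorem}\label{thm:fine}
Every language in $\ATIME(2^n)$ has a polynomial-time reduction $w\mapsto\varphi_w$ to $X$-satisfiability with $d_X(\varphi_w)\leq|w|+O(\log|w|)$.
\end{theorem}

\begin{theorem}\label{thm:linear}
Every language in $\ESPACE$ has a polynomial-time reduction $w\mapsto\varphi_w$ to $X$-satisfiability with the following property.
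\begin{enumerate}
\item If $X=\ssl$, then $\ell(\varphi_w)=O(|w|)$.
\item If $X\in\{\kxs,\sxs\}$, then $\varphi_w$ has length $O(|w|)$, and its variables come from a finite set that does not depend on $w$.
\end{enumerate}
\end{theorem}

The algorithms of~\cite{HK1} store a sequence of about $|\cT|^2$ tableau-clouds with $|\cT|$ bits each. We save one factor by always choosing a maximal witness, as in Fine's selection method~\cite{Fine}. Then no demand has to be treated twice on a branch. We save a second factor by not storing tableau-clouds at all. Only their \emph{profiles} are kept. Profiles grow along a branch, so it is enough to record the increments. The monotonicity behind this is related to the chain length estimate in~\cite[Proposition 4.11]{HK1}.

For the lower bounds we express alternating computations as games with a write-once memory. Theorem~\ref{thm:fine} and the first part of Theorem~\ref{thm:linear} come from one encoding of these games, which uses the shared variables and the counter of~\cite{HK2}. The second part of Theorem~\ref{thm:linear} needs a different encoding, since $n$ distinct variables already take order $n\log n$ symbols. There the memory is replaced by a long sequence of short clauses, and the index of a variable in a clause is represented by a distance between clouds.

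\section{Tableaux and Profiles}\label{sec:profiles}

Fix $X$ and $\varphi$. We first recall the tableaux of~\cite[Section 5]{HK1}.

\begin{definition}[Tableaux]\label{def:tableau}
\begin{enumerate}
\item A \emph{tableau-set} is a set $F\subseteq\subf(\varphi)$ that obeys the following rules for all subformulas of the indicated forms: $\neg\chi\in F$ iff $\chi\notin F$; $(\chi\wedge\chi')\in F$ iff $\chi,\chi'\in F$; $K\chi\in F$ implies $\chi\in F$; and, unless $X=\kxs$, $\Box\chi\in F$ implies $\chi\in F$. Its \emph{$K$-part} is the set of its members of the form $K\chi$. The set of all tableau-sets is $\cT$.
\item A \emph{tableau-cloud} is a nonempty set $\cF\subseteq\cT$ whose members have a common $K$-part $\kappa$, such that for each $K\chi\in\subf(\varphi)\setminus\kappa$ some member does not contain $\chi$.
\item We write $F\preccurlyeq G$ if $\Box\chi\in F$ implies $\Box\chi,\chi\in G$ and, for $X=\ssl$, the sets $F$ and $G$ contain the same variables.
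\item We write $\cF\leq\cG$ if each $G\in\cG$ has some $F\in\cF$ with $F\preccurlyeq G$ and, for $X\neq\ssl$, each $F\in\cF$ has some $G\in\cG$ with $F\preccurlyeq G$.
\item A \emph{tableau for $\varphi$} is a set $\mathfrak T$ of tableau-clouds with two properties. Some member of some $\cF\in\mathfrak T$ contains $\varphi$. Whenever $F\in\cF\in\mathfrak T$ and $\Box\chi\in\cB\setminus F$, there are $G\in\cG\in\mathfrak T$ with $\cF\leq\cG$, $F\preccurlyeq G$, and $\chi\notin G$.
\end{enumerate}
\end{definition}

\begin{proposition}[{\cite[Proposition 6.5]{HK1}}]\label{prop:HK}
The formula $\varphi$ is $X$-satisfiable if, and only if, there is a tableau for $\varphi$.
\end{proposition}

The relation $\preccurlyeq$ depends only on a small part of a tableau-set. Define the \emph{keys} of $F\in\cT$ by
\[ \kout(F)=F\cap\cB,\qquad \kin(F)=\{\Box\chi\in F\mid\chi\in F\}. \]
For $X=\ssl$ add the variables in $F$ to both keys. Write $b\sqsubseteq b'$ if $b\subseteq b'$ and both contain the same variables. Then
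\begin{equation}\label{eq:keys}
\kin(F)\sqsubseteq\kout(F),\qquad F\preccurlyeq G\iff\kout(F)\sqsubseteq\kin(G).
\end{equation}
Each of the maps $\kin$ and $\kout$ takes at most $N$ values.

\begin{definition}[Tests and Profiles]
A \emph{test} is a pair $(0,b)$ or, if $X\neq\ssl$, a pair $(1,b)$, where $b$ is a key of some tableau-set. Let $\Omega$ be the set of tests, so $|\Omega|\leq4N$. A key $c$ \emph{passes} $(0,b)$ if $c\sqsubseteq b$, and it passes $(1,b)$ if $b\sqsubseteq c$. For $f\in\{\kin,\kout\}$ the \emph{$f$-profile} of a tableau-cloud $\cF$ is
\begin{align*}
P^f(\cF)={}&\{(0,b)\in\Omega\mid\text{no key in }f(\cF)\text{ passes }(0,b)\}\\
&\cup\{(1,b)\in\Omega\mid\text{some key in }f(\cF)\text{ passes }(1,b)\}.
\end{align*}
For $P\subseteq\Omega$, the \emph{$P$-positive} tests are the tests $(0,b)\notin P$ and $(1,b)\in P$.
\end{definition}

Thus $P^f(\cF)=P$ holds exactly if the tests passed by keys in $f(\cF)$ are the $P$-positive ones.

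\begin{lemma}\label{lem:profile}
For all tableau-clouds $\cF,\cG$ we have $P^{\kin}(\cF)\subseteq P^{\kout}(\cF)$, and
\[ \cF\leq\cG\iff P^{\kout}(\cF)\subseteq P^{\kin}(\cG). \]
\end{lemma}

\begin{proof}
The first claim follows from $\kin(F)\sqsubseteq\kout(F)$. For the second, the inclusion restricted to the tests $(0,b)$ says: if $\kin(G)\sqsubseteq b$ for some $G\in\cG$, then $\kout(F)\sqsubseteq b$ for some $F\in\cF$. By~\eqref{eq:keys} this follows from the first condition in the definition of $\cF\leq\cG$. Taking $b=\kin(G)$ shows that it also implies that condition. In the same way, taking $b=\kout(F)$, the inclusion restricted to the tests $(1,b)$ is equivalent to the second condition.
\end{proof}

\section{The Tableau Game}

A \emph{demand} is a pair $(b,\chi)$, where $b$ is a value of $\kout$ and $\Box\chi\in\cB$. A tableau-set $G$ \emph{fulfils} it if $b\sqsubseteq\kin(G)$ and $\chi\notin G$. There is one further demand $\delta_0$, which is fulfilled by the tableau-sets containing $\varphi$.

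\begin{definition}[Tableau Game]
Put $P^{\kout}_{-1}=\emptyset$. Round $i=0,1,\ldots$ starts with a demand $\delta_i$ and runs as follows.
\begin{itemize}
\item[(R1)] Eloise announces a set $\kappa_i$ of subformulas of the form $K\chi$ and two sets of tests with $P^{\kout}_{i-1}\subseteq P^{\kin}_i\subseteq P^{\kout}_i$.
\item[(R2)] Abelard requests a tableau-set $F$ with one property of his choice:
\begin{itemize}
\item[(a)] $F$ fulfils $\delta_i$;
\item[(b)] $\chi\notin F$, for some $K\chi\in\subf(\varphi)\setminus\kappa_i$ that he names;
\item[(c)] $f(F)$ passes $\omega$, for some $f\in\{\kin,\kout\}$ and some $P^f_i$-positive test $\omega$ that he names.
\end{itemize}
\item[(R3)] Eloise answers with such a tableau-set $F_i$. Its $K$-part must be $\kappa_i$, and for both $f$ every test passed by $f(F_i)$ must be $P_i^f$-positive. If she has no answer, she loses.
\item[(R4)] If $\cB\subseteq F_i$, Eloise wins. Otherwise Abelard picks $\Box\chi\in\cB\setminus F_i$, and $\delta_{i+1}=(\kout(F_i),\chi)$. If $\delta_{i+1}=\delta_j$ for some $j$ with $1\leq j\leq i$, the play ends, and Eloise wins exactly if $P^{\kout}_i\subseteq P^{\kin}_j$.
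\end{itemize}
\end{definition}

There are at most $nN$ demands besides $\delta_0$. So a play has at most $nN+1$ rounds.

\begin{proposition}\label{prop:game}
Eloise has a winning strategy if, and only if, $\varphi$ is $X$-satisfiable.
\end{proposition}

\begin{proof}
We use Proposition~\ref{prop:HK}. First let $\mathfrak T$ be a tableau for $\varphi$. In round $i$ Eloise selects some $\cF_i\in\mathfrak T$, announces its $K$-part and its two profiles, and answers with members of $\cF_i$. Call $\cG\in\mathfrak T$ a \emph{candidate} in round $i$ if it has a member fulfilling $\delta_i$ and $P^{\kout}_{i-1}\subseteq P^{\kin}(\cG)$. Candidates exist by the definition of a tableau and Lemma~\ref{lem:profile}. Eloise selects a candidate for which $|P^{\kin}(\cG)|$ is largest. All her moves are then legal.

Suppose that the play ends with $\delta_{i+1}=\delta_j$. Since $\mathfrak T$ is a tableau, there is a $\cG\in\mathfrak T$ with $\cF_i\leq\cG$ that has a member fulfilling $\delta_j$. We have
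\[ P^{\kout}_{j-1}\subseteq P^{\kin}_j\subseteq P^{\kout}_i\subseteq P^{\kin}(\cG). \]
So $\cG$ was a candidate in round $j$. By the choice of $\cF_j$ the last three sets are equal, and Eloise wins.

Now fix a winning strategy for Eloise. Let $\pi$ be a position that is consistent with it and is reached just after (R1) in some round $i$. Let $\cF_\pi$ be the set of her answers to all requests possible at $\pi$. Its members have $K$-part $\kappa_i$, so the requests (a) and (b) make it a tableau-cloud. By (c) and (R3), the tests passed by keys in $f(\cF_\pi)$ are exactly the $P^f_i$-positive ones. Hence $P^f(\cF_\pi)=P^f_i$ for both $f$.

We claim that the sets $\cF_\pi$ form a tableau for $\varphi$. The answer to (a) in round $0$ contains $\varphi$. Let $F\in\cF_\pi$ and $\Box\chi\in\cB\setminus F$. Let Abelard make a request that is answered by $F$ and then pick $\Box\chi$. If the play goes on, let $\pi'$ be the position after (R1) in round $i+1$. If it ends with $\delta_{i+1}=\delta_j$, let $\pi'$ be the position after (R1) in round $j$ of the same play. In both cases $P^{\kout}(\cF_\pi)\subseteq P^{\kin}(\cF_{\pi'})$, in the first by (R1) and in the second because Eloise wins. So $\cF_\pi\leq\cF_{\pi'}$. Her answer $G$ to (a) at $\pi'$ fulfils $(\kout(F),\chi)$, which means $F\preccurlyeq G$ and $\chi\notin G$.
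\end{proof}

\section{The Time and Space Needed to Solve the Game}\label{sec:resources}

Clearly $|\cT|\leq2^{\ell(\varphi)}$. For the reflexive logics, \cite[Section 9]{HK1} gives a bound of order $2^{2\ell(\varphi)/3}$. A direct count does better.

\begin{lemma}\label{lem:count}
If $X\in\{\sxs,\ssl\}$, then $|\cT|\leq2\cdot3^{\ell(\varphi)/3}$.
\end{lemma}

\begin{proof}
A tableau-set is determined by the variables it contains and by its members that begin with a modal operator. Consider a maximal run of $j$ modal operators in the string $\varphi$. If one of the $j$ subformulas beginning in this run belongs to a tableau-set, so do the shorter ones. This leaves $j+1\leq3^{(j+1)/3}$ possibilities. We charge them to the run and the next symbol, which is $\neg$, an opening bracket, or a variable. If $\varphi$ has $c$ conjunction signs, it has $c+1$ occurrences of variables. They contribute a factor of at most $2^{c+1}\leq2\cdot3^{2c/3}$, which we charge to the conjunction signs and the closing brackets. No symbol is charged twice.
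\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We first compute $N$. Enumerate the tableau-sets by backtracking, deciding membership of the subformulas in order of increasing length. There are no dead ends, since membership of a Boolean compound is forced and any other subformula may be left out. We stop after at most $2^d$ sets. This takes time $\poly(n)N$ and space $O(n^2)$.

Next we encode plays. A set of subformulas takes $O(n)$ bits. A test $(e,b)$ is written as a triple $(e,f,F)$ with $F\in\cT$ and $b=f(F)$. It takes $O(n)$ bits, and its validity can be checked in polynomial time. In (R1) Eloise writes $\kappa_i$ and lists of the two increments
\[ P^{\kin}_i\setminus P^{\kout}_{i-1}\qquad\text{and}\qquad P^{\kout}_i\setminus P^{\kin}_i. \]
Each $P_i^f$ is then the union of the lists up to the corresponding place. The increments in a play are pairwise disjoint. So we lose no legal play by allowing only $4N$ list entries in total. Everything else takes $O(n)$ bits per round.

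The alternating machine lets the players write $nN+1$ rounds in this format, without checking the rules. The transcript has $O(n^2N)$ bits. It contains a first place where a rule is broken or the play ends. The machine accepts if at this place Abelard breaks a rule or the play ends with a win for Eloise.

This acceptance condition has a constant number of quantifiers. They range over round numbers, tests, and places in the transcript, and thus over strings of $O(n)$ bits. Each atomic condition, such as $\omega\in P^f_i$ or $\delta_{i+1}=\delta_j$, is decided by a constant number of passes over the transcript, with $\poly(n)$ steps per entry and work space $O(n^2)$. The machine therefore runs in time $\poly(n)N$. It is correct by Proposition~\ref{prop:game}.

A deterministic machine searches the tree of transcripts depth first. It stores only the current transcript and evaluates the acceptance condition by looping over the quantified strings. This takes space $O(n^2N)$. The bounds in terms of $n$ follow from $N\leq2^n$ and Lemma~\ref{lem:count}.
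\end{proof}

\section{Alternating Machines and Memory Games}\label{sec:memory}

From here until Section~\ref{sec:consequences}, $n$ is the length of the word $w$ that is being reduced. We identify bit vectors with numbers.

\begin{definition}[Memory Games]
A \emph{memory game} is given by numbers $m,h,r\geq1$ and a Boolean formula $\Gamma$. The variables of $\Gamma$ are vectors $\underline t,\underline a^1,\ldots,\underline a^r$ of $m$ bits, vectors $\underline v^1,\ldots,\underline v^r$ of $h$ bits, and auxiliary variables. In round $t=0,\ldots,2^m-1$ the players produce $z_t\in\{0,1\}^h$: Abelard chooses the first bit and then Eloise the others. Round $t$ is \emph{approved} if $\Gamma$ has a satisfying assignment with $\underline t=t$ in which
\[ \underline v^j=z_{\underline a^j}\quad\text{for all $j$ with }\underline a^j\leq t. \]
Eloise wins if all rounds are approved. The \emph{size} of the game is $s=\ell(\Gamma)+(r+1)(m+h)$.
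\end{definition}

So $\Gamma$ may read $r$ entries of the history. We need two normal forms. The first keeps $m$ small, and the second keeps $s$ small.

\begin{lemma}\label{lem:nf1}
Let $\Lambda\in\ATIME(2^n)$. From $w$ one can compute in polynomial time a memory game with $h=2$ and $m=n+O(\log n)$ in which Eloise has a winning strategy if, and only if, $w\in\Lambda$.
\end{lemma}

\begin{proof}
Take a machine for $\Lambda$ that halts in fewer than $T=2^{n+O(1)}$ steps, where $T$ is a power of two. We may assume that each configuration has two numbered, possibly equal, transitions and that halting configurations repeat.

The game begins with $T$ blocks of $O(n)$ rounds each. Let $\beta_j$ be Abelard's first bit in block $j$. Eloise's bits in this block spell a record $\rho_j$, which consists of a state, the head positions, the scanned symbols, and a transition. After the blocks, Abelard's next $2\log_2T$ bits spell two numbers $j,j'<T$. All this fits into $2^m$ rounds with $m=n+O(\log n)$. The formula $\Gamma$ imposes no condition before the last round. In the last round it checks the following.
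\begin{enumerate}
\item The record $\rho_0$ has the initial state and head positions, and $\rho_{T-1}$ has the accepting state.
\item The transition in $\rho_j$ is legal. It is the one numbered $\beta_j$ if the state is universal. If $j<T-1$, it leads to the state and head positions in $\rho_{j+1}$.
\item On each tape, the symbol scanned in $\rho_j$ is the initial content of that cell, or some earlier record has the head on that cell.
\item On each tape on which $\rho_{j'}$ and $\rho_j$, with $j'<j$, have the head on the same cell, the symbol written in $\rho_{j'}$ is the one scanned in $\rho_j$, or some record between them has the head on that cell.
\end{enumerate}
The indices of the additional records in (3) and (4) are supplied by auxiliary variables. The check reads $O(1)$ records and $O(n)$ further bits. It is done by a circuit of polynomial size, which yields $\Gamma$.

The conditions hold for all $j,j'$ exactly if the records describe an accepting computation whose universal choices follow the bits $\beta_j$. As Abelard picks $j,j'$ after the records are fixed, the lemma follows.
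\end{proof}

For the second normal form we use the familiar description of computations by local windows, as in tiling games~\cite{Chlebus}. A \emph{standard machine} is an alternating machine with one one-way infinite tape. Each of its steps is either deterministic or \emph{branching}. A branching step offers two successor states and changes neither tape nor head position. Halting configurations repeat forever.

Suppose that the input fits into the cells $0,\ldots,S-2$ and that the head stays there, where $S\geq3$. Write a configuration as $S$ \emph{letters} from a finite set $\Delta$. A letter is a tape symbol, together with the state if the head is on that cell. A computation becomes a word $u_{-1}u_0u_1\ldots$, where $u_{-1}$ is a blank and $u_{jS+i}$ describes cell $i$ at time $j$. There is a map $\Next$, depending only on the machine, such that the choices for $u_{p+S}$ are the elements of
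\[ \Next(u_{p-1},u_p,u_{p+1})\qquad(p\geq0). \]
This set has two elements if $u_p$ carries a branching state, and one otherwise. The acceptance game can be played letter by letter: Abelard chooses $u_{p+S}$ if $u_p$ carries a universal branching state, and Eloise chooses otherwise.

\begin{lemma}\label{lem:nf2}
Let $\Lambda\in\ESPACE$. From $w$ one can compute in polynomial time a memory game of size $O(n)$ in which Eloise has a winning strategy if, and only if, $w\in\Lambda$. Given $w$ and values for $\underline t$ and all $\underline a^j,\underline v^j$, one can decide in space $O(n)$ whether they extend to a satisfying assignment of $\Gamma$.
\end{lemma}

\begin{proof}
For a suitable integer $c$, some standard machine decides $\Lambda$ in fewer than $S-1$ steps, where $S=2^{cn+c}$. Let $2^m=S^2$. The entry $z_t$ consists of Abelard's bit $\beta_t$ and a code for the letter $u_t$. The formula $\Gamma$ reads the entries $t$, $t-S-1$, $t-S$, and $t-S+1$, as far as these numbers are nonnegative. It requires that $u_t$ does not carry the rejecting state. For $t<S$ it requires that $u_t$ agrees with the initial configuration. For $t\geq S$ it requires
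\[ u_t\in\Next(u_{t-S-1},u_{t-S},u_{t-S+1}), \]
where $\beta_t$ selects the element if the choice is Abelard's. This is the acceptance game.

The arithmetic takes $O(m)$ gates. Looking up a symbol of $w$ takes $O(n)$ gates, using a decoder for the lowest $\lceil\log_2(n+1)\rceil$ bits of $t$. Hence $s=O(n)$. The conditions can also be evaluated directly in space $O(n)$.
\end{proof}

\section{Memory Games and Bimodal Formulas}

\subsection{The Logic of Subset Spaces}

Fix a memory game of size $s$. Let $Y$ consist of the variables of $\Gamma$, a vector $\underline z=(z^{(1)},\ldots,z^{(h)})$ of new variables, and one more variable $\gamma$. Our formula uses a variable $B$, vectors $\underline A$ and $\underline V$ of $m$ and $h$ variables, and a formula $\mathrm{name}_y$ for each $y\in Y$. There are two ways of choosing names. A \emph{private} name is a new variable. A \emph{coded} name is a conjunction of literals that spells the index of $y$ in $\lceil\log_2|Y|\rceil$ new variables common to all names. Following~\cite{HK2}, we represent $y$ by a \emph{shared variable}
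\[ \hat y:=L(\neg B\wedge\mathrm{name}_y\wedge\Box LB). \]
Its truth value is constant on clouds. A hat on a vector or on $\Gamma$ means that every $y$ is replaced by $\hat y$. Define
\begin{align*}
\mathit{Write}&:=K\bigl((B\wedge\underline A=\hat{\underline t})\to\underline V=\hat{\underline z}\bigr),\\
\mathit{Read}&:=\textstyle\bigwedge_{j=1}^r L\bigl(B\wedge\underline A=\hat{\underline a}^j\wedge\underline V=\hat{\underline v}^j\bigr),\\
\mathit{Step}&:=\hat{\underline t}\neq2^m-1\to\textstyle\bigwedge_{\beta\in\{0,1\}}L\bigl(\underline A=\hat{\underline t}+1\wedge\Diamond(\hat\gamma\wedge\hat{\underline t}=\underline A\wedge\hat z^{(1)}=\beta)\bigr),\\
\Phi&:=\textstyle\bigwedge_{\beta\in\{0,1\}}L\Diamond(\hat\gamma\wedge\hat{\underline t}=0\wedge\hat z^{(1)}=\beta)\\
&\qquad\wedge K\Box\bigl(\hat\gamma\to(\hat\Gamma\wedge\mathit{Write}\wedge\mathit{Read}\wedge\mathit{Step})\bigr).
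\end{align*}
Equations between vectors are expressed bit by bit. The equation $\underline A=\hat{\underline t}+1$ also needs only $O(m)$ occurrences of bits: the lowest bits differ, and the bits at place $i+1$ differ exactly if $\hat t_i\wedge\neg A_i$ holds.

The formula $\Phi$ has six distinct $\Box$-subformulas. Therefore
\begin{equation}\label{eq:sizes}
\begin{aligned}
d_{\ssl}(\Phi)&\leq m+h+O(\log s)&&\text{with coded names},\\
\ell(\Phi)&=O(s)&&\text{with private names}.
\end{aligned}
\end{equation}

\begin{proposition}\label{prop:ssl}
The following holds for both kinds of names.
\begin{enumerate}
\item If Eloise has a winning strategy, then $\Phi$ is satisfiable in a thread model whose valuation depends only on the thread.
\item If $\Phi$ is satisfiable in a persistent weak model, then Eloise has a winning strategy.
\end{enumerate}
\end{proposition}

\begin{proof}
1. Let $T_0$ be the tree of all sequences $(z_0,\ldots,z_t)$ consistent with a winning strategy, with the empty sequence as root. At every other node choose values for $Y$ such that $\gamma$ is true, $\underline z=z_t$, and the values of the variables of $\Gamma$ witness that round $t$ is approved. At the root let all of $Y$ be false. Attach a new leaf $v^*$ above each $v\in T_0$. There are two kinds of threads.
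\begin{itemize}
\item For $a<2^m$ and $z\in\{0,1\}^h$, the thread $(a,z)$ satisfies $B$, $\underline A=a$, and $\underline V=z$. It is alive at the root, and at $(z_0,\ldots,z_t)$ if $a>t$ or $z_a=z$. It is not alive at any new leaf.
\item For $v\in T_0$ and $y\in Y$ true at $v$, the thread $(y,v)$ satisfies $\neg B$, $\mathrm{name}_y$, and no other name. It is alive at the nodes $u\leq v$ and at the leaves $u^*$ with $u<v$.
\end{itemize}
The formula $LB$ is true at the nodes of $T_0$ and false at the new leaves. So the thread $(y,v)$ satisfies $\Box LB$ at $v$ and at no other node. Hence $\hat y$ has the chosen value at each node of $T_0$ and is false at the new leaves.

In particular, $\hat\gamma$ holds exactly at the nodes $(z_0,\ldots,z_t)$ with $t\geq0$. There $\hat\Gamma$, $\mathit{Write}$, and $\mathit{Read}$ hold by construction. If $t<2^m-1$, then for each $\beta$ the node has a child whose last entry $z_{t+1}$ begins with $\beta$, and the thread $(t+1,z_{t+1})$ witnesses $\mathit{Step}$. The first conjunct of $\Phi$ holds at the root for the same reason.

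2. Eloise maintains clouds $C_0,C_1,\ldots$, each above the preceding one, with $C_0$ above a cloud in which $\Phi$ holds. The cloud $C_t$ satisfies $\hat\gamma$, $\hat{\underline t}=t$, and $\hat{\underline z}=z_t$. Given Abelard's bit $\beta$, she gets $C_0$ from the first conjunct of $\Phi$ and $C_{t+1}$ from $\mathit{Step}$ in $C_t$. Persistence of $\underline A$ gives $\hat{\underline t}=t+1$ in $C_{t+1}$. She plays the value of $\hat{\underline z}$ in the new cloud.

The values of the shared variables in $C_t$ satisfy $\Gamma$. Let $a$ and $z$ be the values of $\hat{\underline a}^j$ and $\hat{\underline v}^j$ there, and suppose $a\leq t$. By $\mathit{Read}$, some point of $C_t$ satisfies $B\wedge\underline A=a\wedge\underline V=z$. By left commutativity and persistence, so does some point of $C_a$. Now $\mathit{Write}$ in $C_a$ gives $z=z_a$. Thus every round is approved.
\end{proof}

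\subsection{The Product Logics}

We pass to the products by relativization; compare the reduction of $\ssl$ to $\sxs$ in~\cite{HK2}. The obvious way of enforcing persistence costs two $\Box$-subformulas per variable, which would double the exponent. A Berger code~\cite{Berger} avoids this.

Let $p_1,\ldots,p_k$ be the variables of $\Phi$ and $k'=k+\lceil\log_2(k+1)\rceil$. A \emph{codeword} is a string of $k$ bits followed by the number of its zeros, written with $k'-k$ bits. If two codewords satisfy $c\leq c'$ bitwise, then $c=c'$. Otherwise $c$ would have more zeros among its first $k$ bits, and its suffix would denote a larger number than that of $c'$.

Take new variables $e,q_1,\ldots,q_{k'}$. Let $\mathit{Code}$ be a Boolean combination, of polynomial size, of $\Box q_1,\ldots,\Box q_{k'}$ and new auxiliary variables. It is chosen so that the auxiliary variables can make it true exactly if the values of the $\Box q_i$ form a codeword. Let the translation $\tau$ commute with $\neg$ and $\wedge$, and put
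\begin{gather*}
\tau(p_i)=\Box q_i,\qquad\tau(K\chi)=K(e\to\tau(\chi)),\qquad\tau(\Box\chi)=\Box(e\to\tau(\chi)),\\
\mathit{Inv}:=(e\to\mathit{Code})\wedge(\neg e\to\Box\neg e),\qquad
\Phi^\times:=e\wedge\tau(\Phi)\wedge K\mathit{Inv}\wedge K\Box\mathit{Inv}.
\end{gather*}
The formula $\Phi^\times$ has at most $d_{\ssl}(\Phi)+O(\log k)$ distinct $\Box$-subformulas.

\begin{proposition}\label{prop:prod}
If Eloise has a winning strategy, then $\Phi^\times$ is $\sxs$-satisfiable. If $\Phi^\times$ is $\kxs$-satisfiable, then she has a winning strategy.
\end{proposition}

\begin{proof}
Take the thread model of Proposition~\ref{prop:ssl} and make all threads alive everywhere. Let $e$ hold at the original points. Along each thread let $q_1,\ldots,q_{k'}$ spell the codeword that extends the values of $p_1,\ldots,p_k$ on this thread. Then $\Box q_i$ is equivalent to $q_i$, and the auxiliary variables can be set so that $\mathit{Inv}$ holds everywhere. By induction on $\chi$, the formula $\tau(\chi)$ holds at an original point exactly if $\chi$ held there before. So $\Phi^\times$ is $\sxs$-satisfiable.

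Conversely, let $\Phi^\times$ hold at a point of a cloud $C$ in a $\kxs$-model. Then $\mathit{Inv}$ holds in $C$ and in all clouds above $C$. Restrict the model to the points of these clouds that satisfy $e$. Within these clouds, a predecessor of a point satisfying $e$ also satisfies $e$. So the restriction is a weak model. Give $p_i$ the truth value that $\Box q_i$ has in the original model. Along $\dto$ the vector of values of the $\Box q_i$ can only increase, and at the remaining points it is a codeword. Hence the restriction is persistent. By induction, $\chi$ holds at one of its points exactly if $\tau(\chi)$ holds there in the original model. Now Proposition~\ref{prop:ssl} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fine} and of the first part of Theorem~\ref{thm:linear}]
For Theorem~\ref{thm:fine}, take the game of Lemma~\ref{lem:nf1} and use coded names. Output $\Phi$ if $X=\ssl$, and $\Phi^\times$ otherwise. Propositions~\ref{prop:ssl} and~\ref{prop:prod} give correctness, since every $\sxs$-model is a $\kxs$-model. The bound on $d_X$ follows from~\eqref{eq:sizes}, as $s$ is polynomial in $n$. For the first part of Theorem~\ref{thm:linear}, take the game of Lemma~\ref{lem:nf2}, use private names, and output $\Phi$.
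\end{proof}

\section{Reductions of Linear Length to $\kxs$ and $\sxs$}

\subsection{Replacing the Memory by Clauses}

A finite sequence of clauses over variables $\xi_1,\ldots,\xi_k$ is \emph{monotonically satisfiable} if there are assignments $b_1\leq b_2\leq\cdots$, ordered bitwise, such that $b_j$ satisfies the $j$-th clause. Equivalently, one can pick a literal from each clause so that $\neg\xi_i$ is never picked after $\xi_i$. Indeed, given the assignments, pick true literals. Given the picks, make $\xi_i$ true from the first time it is picked.

\begin{definition}[Clause Machines]
A \emph{clause machine} is a standard machine with four special tracks and an \emph{output state}, which is neither initial nor halting. The special tracks may carry marks $+$ and $-$, but only in the cells $2,4,6,\ldots$. In the output state the head is on cell $0$ and each special track carries exactly one mark. A mark $+$ or $-$ in cell $2i$ stands for $\xi_i$ or $\neg\xi_i$, respectively, and the machine \emph{outputs} the disjunction of the four literals. A strategy of Eloise is \emph{successful} if each resulting computation accepts and outputs a monotonically satisfiable sequence.
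\end{definition}

\begin{lemma}\label{lem:clause}
For each $\Lambda\in\ESPACE$ there is a clause machine that works in linear space, halts on all computations, and admits a successful strategy on $w$ if, and only if, $w\in\Lambda$.
\end{lemma}

\begin{proof}
Take the memory game of Lemma~\ref{lem:nf2}. The clauses use $k=O(n)$ variables: $x_i,x_i'$ for $1\leq i\leq m$, then $y_i,y_i'$ for $1\leq i\leq h$, and $\lambda_i,\mu_i$ for $0\leq i\leq m$. Let $Z_0$ consist of the conditions $x_i'\leftrightarrow\neg x_i$ and $y_i'\leftrightarrow\neg y_i$. Let $t$ have the bits $t_1,\ldots,t_m$, the most significant one first, and let $z\in\{0,1\}^h$. Then $Z(t,z)$ consists of $Z_0$, $\neg\lambda_0$, $\mu_0$, and the conditions
\begin{gather*}
\lambda_i\leftrightarrow\bigl(\lambda_{i-1}\vee(\mu_{i-1}\wedge x_i<t_i)\bigr),\qquad
\mu_i\leftrightarrow\bigl(\lambda_{i-1}\vee(\mu_{i-1}\wedge x_i\leq t_i)\bigr),\\
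(\mu_m\wedge\neg\lambda_m)\to y_i=z^{(i)},
\end{gather*}
where $z^{(i)}$ is the $i$-th bit of $z$. They force $\lambda_i$ to be the truth value of $x_1\ldots x_i<t_1\ldots t_i$ and $\mu_i$ to be that of $x_1\ldots x_i\leq t_1\ldots t_i$. For fixed $\underline x$, these values are nondecreasing in $t$. The last conditions say that $\underline x=t$ implies $\underline y=z$. Since $t$ and $z$ are constants, each condition has at most four variables. So it is a conjunction of $O(1)$ clauses with four literals, repetitions allowed.

To \emph{issue} a set of conditions means to output the list of its clauses $k+1$ times in succession. A nondecreasing sequence of assignments changes at most $k$ times. It is therefore constant during one of the repetitions. So if it satisfies the output, then each issued set is satisfied by a single assignment in the sequence.

The machine plays the memory game, but keeps only the current $t$ and $z_t$. After $z_t$ is chosen, it issues $Z(t,z_t)$. Then Eloise guesses values for all $\underline a^j,\underline v^j$, and the machine rejects unless they extend, with $\underline t=t$, to a satisfying assignment of $\Gamma$. Each guessed pair $(a,z)$ with $a\leq t$ is a \emph{claim} that $z_a=z$. Abelard may challenge one claim. In that case the machine issues $Z_0$ together with $\underline x=a$ and $\underline y=z$, and accepts. Otherwise it goes to the next round, or accepts if this was the last one. It works in linear space and always halts.

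Suppose that Eloise plays a winning strategy of the memory game and makes true claims. In a resulting computation let $a$ be the challenged address, or $0$ if there is no challenge. Keep $\underline x=a$, $\underline y=z_a$, and their complements fixed. In round $t$ give $\lambda_i$ and $\mu_i$ their forced values. This satisfies the output monotonically.

Conversely, suppose that a claim $(a,z)$ is challenged and that the output is monotonically satisfiable. There are assignments $b\leq b'$ such that $b$ satisfies $Z(a,z_a)$ and $b'$ satisfies the last issued set. Both satisfy $Z_0$, so they agree on $\underline x$ and $\underline y$. Hence $\underline x=a$ and $\underline y=z$ under $b$, and $Z(a,z_a)$ gives $z=z_a$. A successful strategy therefore makes only true claims. Against an Abelard who never challenges, it wins the memory game.
\end{proof}

\subsection{The Formula}

Fix the machine of Lemma~\ref{lem:clause}, with set of letters $\Delta$. Choose an even number $S=O(n)$, $S\geq4$, such that the machine uses only the cells $0,\ldots,S-2$ on input $w$. Let $u_{-1}u_0\ldots u_{S-1}$ be the blank followed by the initial configuration.

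We use the variables $p_u$ for $u\in\Delta$, and $\mathit{src}$, $\mathit{tgt}$, $\mathit{live}$, $\mathit{col}_1,\ldots,\mathit{col}_4$. Put $\hat u:=Lp_u$. Let $\mathit{Out}$, $\mathit{Acc}$, and $\mathit{Rej}$ be the disjunctions of the $\hat u$ over the letters with the output, accepting, and rejecting state. Let $\mathit{Pos}_c$ and $\mathit{Neg}_c$ be the disjunctions over the letters with $+$ and $-$ on track $c$. For $c,c'\in\{1,\ldots,4\}$ define
\begin{align*}
\bx\chi&:=K\bigl(\mathit{src}\to\Box(\mathit{tgt}\to\chi)\bigr),\qquad\qquad\dx\chi:=\neg\bx\neg\chi,\\
[c,c']\chi&:=K\bigl(((\mathit{src}\wedge\neg\mathit{Out})\vee\mathit{col}_c)\to\Box((\mathit{tgt}\vee\mathit{col}_{c'})\to\chi)\bigr).
\end{align*}
We apply these operators only to formulas that are constant on clouds. They then act as modal operators for relations between clouds. There is an \emph{$\mathsf n$-step} from $C$ to $C'$ if a $\mathit{src}$-point of $C$ has a successor in $C'$ that satisfies $\mathit{tgt}$, and \emph{$(c,c')$-steps} are defined analogously. Simulating a next-step relation with markers in the second dimension is a standard device for products; see~\cite{GKWZ}.

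Let $\mathit{Rule}$ be the conjunction of the following formulas.
\begin{itemize}
\item[(C1)] $\neg(\hat u\wedge\hat v)$ for distinct $u,v\in\Delta$.
\item[(C2)] For $u,u',u''\in\Delta$,
\[ \hat u\to\bx\bigl(\hat u'\to\bx(\hat u''\to\bx^{S-2}\mathit{Move})\bigr). \]
Here $\mathit{Move}$ is the conjunction of the $\dx\hat v$ with $v\in\Next(u,u',u'')$ if $u'$ carries a universal branching state, and their disjunction otherwise.
\item[(C3)] $\neg\mathit{Rej}$, \ $\mathit{Acc}\to L\mathit{live}$, \ $\neg\mathit{live}\to\Box\neg\mathit{live}$, \ and $(\mathit{live}\wedge\mathit{Out})\to\bigvee_c\mathit{col}_c$.
\item[(C4)] For all $c,c'$, \ $\mathit{Pos}_c\to\bigl([c,c']\bx\bigr)^{S/2}[c,c']\neg\mathit{Neg}_{c'}$.
\end{itemize}
Finally let
\[ \Psi_w:=\dx\bigl(\hat u_{-1}\wedge\dx(\hat u_0\wedge\cdots\wedge\dx\hat u_{S-1})\cdots\bigr)\wedge K\Box\mathit{Rule}. \]
The number of variables and the number of conjuncts of $\mathit{Rule}$ do not depend on $w$. Each of the new operators contains its argument once. So $\Psi_w$ has length $O(n)$, and it is computable in polynomial time.

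The idea of (C4) is that a walk starts at a mark $+$, proceeds to the next configuration, jumps along a thread to a later output configuration, and continues there. The total number of steps makes it end in the cell in which it started. The alternation of the two operators prevents a second jump. We shall use the following observation twice.
\begin{quote}
$(*)$\quad If the machine is in the output state at time $j$, then $j\geq1$ and the marks at times $j-1$ and $j$ are the same.
\end{quote}
It holds because the head is on cell $0$ or $1$ at time $j-1$.

\begin{proposition}\label{prop:sound}
If $\Psi_w$ is satisfiable in a weak model, then Eloise has a successful strategy on $w$.
\end{proposition}

\begin{proof}
Eloise plays letter by letter. She maintains clouds $C_{-1},C_0,\ldots$, joined by $\mathsf n$-steps, such that $\hat u_p$ holds in $C_p$. The first conjunct of $\Psi_w$ supplies them up to $C_{S-1}$. All these clouds lie above the cloud in which $\Psi_w$ holds, so they satisfy $\mathit{Rule}$. For $p\geq0$, condition (C2) in $C_{p-1}$ gives $\mathit{Move}$ in $C_{p+S-1}$. This provides $C_{p+S}$ for either choice of Abelard, or provides a choice for Eloise together with $C_{p+S}$.

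Consider a resulting computation. It halts, and by (C3) it accepts. Let $u_q$ carry the accepting state. Then $C_q$ has a point $w_q$ satisfying $\mathit{live}$. Left commutativity yields $w_0\dto\cdots\dto w_q$ with $w_p\in C_p$, and by (C3) all these points satisfy $\mathit{live}$. At each output time $j$, the point $w_{jS}$ therefore satisfies some $\mathit{col}_c$. Pick the literal on track $c$ from the clause output at that time.

Suppose that $\xi_i$ is picked from track $c$ at time $j$ and $\neg\xi_i$ from track $c'$ at a time $j'>j$. By $(*)$, $\mathit{Pos}_c$ holds in $C_{(j-1)S+2i}$. Consider the walk
\[ C_{(j-1)S+2i},\ \ldots,\ C_{jS},\quad C_{j'S},\ \ldots,\ C_{j'S+2i}. \]
It has $(S-2i)+1+2i=S+1$ steps. The step from $C_{jS}$ to $C_{j'S}$ has the odd number $S-2i+1$, and it is a $(c,c')$-step because $w_{jS}\dto w_{j'S}$. All other steps are $\mathsf n$-steps. Those with an odd number start at an index not divisible by $S$. By (C1), $\mathit{Out}$ is false there, so they are $(c,c')$-steps as well. Hence (C4) says that $\mathit{Neg}_{c'}$ is false in $C_{j'S+2i}$. This contradicts the pick at time $j'$. So the output is monotonically satisfiable.
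\end{proof}

\begin{proposition}\label{prop:complete}
If Eloise has a successful strategy on $w$, then $\Psi_w$ is $\sxs$-satisfiable.
\end{proposition}

\begin{proof}
Let $T$ be the tree of all finite prefixes of the words $u_{-1}u_0\ldots$ that result from the strategy, with the empty word as root. The \emph{position} and the \emph{letter} of the node $u_{-1}\ldots u_p$ are $p$ and $u_p$. An \emph{output node} is one whose letter carries the output state. Its position is divisible by $S$. We define a thread model on $T$ in which all threads are alive everywhere. The variable $p_u$ holds at all points of the nodes with letter $u$. The other variables are false except as follows.
\begin{itemize}
\item For each node $v$ and each child $v'$ there is an \emph{edge thread}. It satisfies $\mathit{src}$ at $v$ and $\mathit{tgt}$ at $v'$.
\item For each node $v$ whose letter carries the accepting state there is a \emph{data thread}. It satisfies $\mathit{live}$ at the nodes $\leq v$. Fix picks witnessing that the output on the path to $v$ is monotonically satisfiable. At each output node on this path, the thread satisfies $\mathit{col}_c$ for the one track $c$ from which the literal is picked.
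\end{itemize}
The $\mathsf n$-steps lead exactly from a node to its children. So the first conjunct of $\Psi_w$ holds at the root, and (C1)--(C3) hold everywhere. The $(c,c')$-steps from a node that is not an output node also lead exactly to its children. From an output node $v$ they lead to those output nodes $v'\geq v$ for which some data thread has $\mathit{col}_c$ at $v$ and $\mathit{col}_{c'}$ at $v'$.

To check (C4), take a walk of $S+1$ alternating steps from a node satisfying $\mathit{Pos}_c$. This node has a position $(j-1)S+2i$ with $j\geq1$ and $2\leq2i\leq S-2$. The first $S-2i$ steps go to children and reach a node $v$ at position $jS$. The next step is a $(c,c')$-step.

If $v$ is not an output node, then all remaining steps go to children. The walk ends at position $jS+2i+1$. This is an odd cell, which carries no mark.

If $v$ is an output node, then the walk jumps along a data thread to an output node $v'$ at a position $j'S\geq jS$. By $(*)$, this thread picks $\xi_i$ at time $j$. The remaining $2i$ steps go to children, since the first of them is an $\mathsf n$-step and the others do not start at output nodes. The tree branches only where a letter carrying the head is chosen, and at time $j'$ the head is on cell $0$. So these steps follow the path of the data thread and end in cell $2i$ at time $j'$. If $\mathit{Neg}_{c'}$ held there, the thread would pick $\neg\xi_i$ at time $j'$. This is impossible for $j'>j$ by the choice of the picks, and for $j'=j$ because only one literal is picked.
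\end{proof}

\begin{proof}[Proof of the second part of Theorem~\ref{thm:linear}]
By Lemma~\ref{lem:clause} and Propositions~\ref{prop:sound} and~\ref{prop:complete}, the map $w\mapsto\Psi_w$ reduces $\Lambda$ to the satisfiability problems of both product logics.
\end{proof}

\section{On the Optimality of the Bounds}\label{sec:consequences}

In this section $n$, $\ell$, and $d$ again refer to the input formula, except inside the names of complexity classes.

\begin{corollary}\label{cor:lower}
Let $X\in\{\kxs,\sxs,\ssl\}$.
\begin{enumerate}
\item For no $c<1$ is $X$-satisfiable decidable in alternating time $\poly(n)2^{cd}$.
\item If $X$-satisfiability is decidable in space $\poly(n)2^{cd}$ with $c>0$, then
\[ \NSPACE(2^{n/2})\subseteq\ATIME(2^n)\subseteq\DSPACE(\poly(n)2^{cn}). \]
In particular, $c\geq1/2$.
\item There is an $\varepsilon>0$ such that satisfiability for $\kxs$ and $\sxs$ is not decidable in space $O(2^{\varepsilon n})$, even over a suitable fixed finite set of variables, and satisfiability for $\ssl$ is not decidable in space $\poly(n)2^{\varepsilon\ell}$.
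\end{enumerate}
\end{corollary}

\begin{proof}
Compose the supposed algorithm with the reductions of Theorem~\ref{thm:fine}. In the first case we may assume $c>0$ and get $\ATIME(2^n)\subseteq\ATIME(\poly(n)2^{cn})$, contrary to the hierarchy theorem. In the second case we get the stated inclusion, which for $c<1/2$ contradicts the space hierarchy theorem. For the third claim apply Theorem~\ref{thm:linear} to a language in $\DSPACE(2^{2n})\setminus\DSPACE(2^n)$. If the length, or the simplified length, of $\varphi_w$ is at most $a|w|+a$, then $\varepsilon=1/(2a)$ works.
\end{proof}

Theorem~\ref{thm:main} follows from Theorems~\ref{thm:upper} and~\ref{thm:linear} and Corollary~\ref{cor:lower}.

Two gaps remain. First, the exponent is determined exactly for alternating time, but for deterministic space we only locate it between $d/2$ and $d$. By Corollary~\ref{cor:lower}, a space bound $\poly(n)2^{cd}$ with $c<1$ would lower the exponent in Savitch's theorem~\cite{Savitch} from $2$ to nearly $2c$ for exponential space bounds. We know of no such improvement. Nor do we claim that the constants in the exponents of $2^n$ and $3^{n/3}$ are best possible.

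Second, for $\ssl$ with variables written in binary, our formulas have length $O(|w|\log|w|)$. In terms of the string length, the space complexity of $\ssl$ thus lies between $2^{\Omega(n/\log n)}$ and $2^{O(n)}$. The reduction $w\mapsto\Psi_w$ does not close this gap, because it relies on the variables $\mathit{col}_c$ changing their values along a thread.

\end{document}
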